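\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{The periodic invariants of matrix mutation}
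\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13F60. Secondary: 15A63.}

\begin{abstract}
We classify the invariants of matrix mutation that depend only on the residues of the entries modulo $m$, for every modulus $m$, every size and every skew-symmetrizer. The resulting invariant determines Casals' binary invariant and its known extensions, and is strictly finer. For connected matrices of size at least four, we also show that nothing is gained by letting an invariant depend on the signs of the entries.
\end{abstract}

\maketitle

\section{Introduction}

This note determines every invariant of matrix mutation that can be computed from the residues of the entries modulo an integer $m$. The binary invariant of Casals \cite{Cas} is one of them. We describe the finest such invariant for each $m$, with no hypothesis on the matrix, and give congruent matrices that it separates while the earlier modular invariants do not.\\

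{\bf Scientific context}. Fix $D=\diag(d_1,\ldots,d_n)$ with positive integer entries, and let $\cB$ be the set of $B=(b_{ij})\in M_n(\Z)$ such that $DB$ is skew-symmetric. The skew-symmetric case is $D=\Id$. For a matrix $g$ we write
\[
g^\vee:=D^{-1}g^tD,\qquad g\cdot B:=gBg^\vee .
\]
The mutation of $B$ at $k$ is $\mu_k(B)=M_k\cdot B$, where $M_k$ agrees with the identity outside column $k$, $(M_k)_{kk}=-1$, and $(M_k)_{ik}=\max(0,-b_{ik})$ for $i\ne k$; see \cite[Sections 2.7--2.8]{FWZ}. Permutation matrices and signed permutation matrices are always required to commute with $D$.

\begin{definition}
A \emph{mutation invariant} is a function $f$ on $\cB$, with values in any set, which is unchanged by mutations and by $B\mapsto P\cdot B$ for permutation matrices $P$. It is \emph{$m$-periodic} if $f(B)$ depends only on $B$ modulo $m$, and \emph{periodic} if it is $m$-periodic for some $m\geq 1$.\hfill$\Box$
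\end{definition}

Casals proved for $D=\Id$ that the determinant modulo $4$ of a symmetric companion of $B$ is a mutation invariant $\delta(B)$, and that it is not a congruence invariant \cite{Cas}. Seven and \"Unal \cite{SU} showed that $\delta(B)$ is determined by a quadratic form $q_B$ over $\F_2$ whose isomorphism class is invariant. This builds on Seven's comparison of mutation modulo $2$ with transvections \cite{Sev09}. Huang and Ma \cite{HM} extended $\delta$ to arbitrary $D$. Zhang \cite{Zh} refined their invariant by a system of forms and pairings over $\F_p$, one for each prime $p$.

All these invariants are periodic. The Smith normal form and the greatest common divisors of the columns \cite{Sev13} are determined by periodic invariants, namely their reductions modulo all $m$. The invariants of Fomin and Neville \cite{FN,Nev} are of another kind, and are mutation invariants only for totally proper quivers. Chelnokov \cite{Ch1,Ch2} has described the piecewise polynomial invariants for $n=4$. We know of no earlier classification of the periodic ones.\\

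{\bf Admissible matrices and main result}. Fix a prime $p$, with valuation $\nu=\nu_p$, and let $B\in M_n(\Z_p)$ be such that $DB$ is skew-symmetric. We use the convention $p^\infty=0$.

\begin{definition}\label{def:group}
The \emph{length} $\ell_{ij}=\ell_{ij}(B)$ is the minimum of $\nu(b_{i_0i_1}b_{i_1i_2}\cdots b_{i_{r-1}i_r})$ over all sequences $i=i_0,\ldots,i_r=j$ with $r\ge0$. In particular $\ell_{ii}=0$. For nonempty $S\subset[n]$ put $c_S:=\min\{\ell_{ij}+\ell_{ji}: i\in S,\ j\notin S\}$, with $c_{[n]}=\infty$. Define
\begin{align*}
\cO&:=\{g\in M_n(\Z_p):\ \nu(g_{ij})\ge\ell_{ij}\text{ for all }i,j\},\\
G(B)&:=\{g\in\cO:\ \det g_{SS}\equiv1\pmod{p^{c_S}}\text{ for all nonempty }S\subset[n]\}.
\end{align*}
The \emph{blocks} are the classes of the equivalence relation $\ell_{ij}+\ell_{ji}=0$ on $[n]$. The length $\ell_{ij}=\ell_{IJ}$ depends only on the blocks $I\ni i$ and $J\ni j$. Distinct blocks $I,J$ are \emph{adjacent} if $\ell_{IJ}$ is finite and $\ell_{IJ}<\ell_{IK}+\ell_{KJ}$ for every other block $K$. For $g\in\cO$, for instance $g=B$, we write
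\[
\bar g_J:=g_{JJ}\bmod p,\qquad \hat g_{IJ}:=p^{-\ell_{IJ}}g_{IJ}\bmod p\quad\text{for $I,J$ adjacent}.
\]
These are matrices over $\F_p$.\hfill$\Box$
\end{definition}

The prime $2$ carries some additional finite data.

\begin{definition}\label{def:delta}
Let $p=2$ and let $J$ be a block. Give $\F_2^J$ the alternating form $\omega$ with matrix $\bar B_J$, and put $T_j(x):=x+\omega(x,e_j)e_j$ for $j\in J$. Then $\Delta_J(B)\subset\F_2^J$ is the union of the orbits of the vectors $e_j$ under the group generated by these $T_j$.

If a one-element block $\{k\}$ is adjacent to $J$, extend $\omega$ to $\F_2^{\{k\}\cup J}$ by letting $\omega(e_k,e_j)$ be the $j$th entry of $\hat B_{kJ}$. Then $\Delta_{kJ}(B)\subset\F_2^{\{k\}\cup J}$ is the orbit of $e_k$ under the group generated by the $T_j$, $j\in J$. For $g\in G(B)$ we write
$\bar g_{kJ}:=\left(\begin{smallmatrix}1&\hat g_{kJ}\\0&\bar g_J\end{smallmatrix}\right)$.\hfill$\Box$
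\end{definition}

\begin{definition}\label{def:adm}
A matrix $g\in M_n(\Z_p)$ is \emph{admissible} for $B$ if:
\begin{itemize}
\item[(A1)] $g\in G(B)$;
\item[(A2)] $\ell_{ij}(g\cdot B)=\ell_{ij}(B)$ for all $i,j$;
\item[(A3)] in the case $p=2$, we have $\Delta_J(g\cdot B)\,\bar g_J=\Delta_J(B)$ for every block $J$, and $\Delta_{kJ}(g\cdot B)\,\bar g_{kJ}=\Delta_{kJ}(B)$ for every one-element block $\{k\}$ adjacent to $J$.\hfill$\Box$
\end{itemize}
\end{definition}

Our main result is the following classification.

\begin{thm}\label{thm:main}
Let $B,B'\in\cB$.
\begin{itemize}
\item[(i)] Let $m\ge1$. All $m$-periodic mutation invariants agree on $B$ and $B'$ if and only if there exist a signed permutation matrix $P$ and, for each prime $p\mid m$, a matrix $g_p\in M_n(\Z_p)$ admissible for $B$, such that
\[
g_p\cdot B\equiv P\cdot B'\pmod{p^{\nu_p(m)}}.
\]
\item[(ii)] All periodic mutation invariants agree on $B$ and $B'$ if and only if there exist a signed permutation matrix $P$ and, for each prime $p$, a matrix $g_p\in M_n(\Z_p)$ admissible for $B$, such that $g_p\cdot B=P\cdot B'$.\hfill$\Box$
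\end{itemize}
\end{thm}

Thus the condition in (i) is an equivalence relation. The class of $B$ is a mutation invariant, and every $m$-periodic invariant is a function of it. Theorem \ref{thm:main} is proven in Sections \ref{sec:moves}--\ref{sec:local}.

For a large class of matrices the answer is a short list of numbers. Let $D=\Id$ and $n\ge2$. Call $B$ \emph{irreducible} if, for every prime $p$, the graph of the entries not divisible by $p$ is connected. This holds, for example, if the entries $\pm1$ form a connected graph. For such $B$ write $\Delta(B):=\Delta_{[n]}(B)\subset\F_2^n$, and let $Z(B)$ be the set of $z\in\F_2^n$ with $zB=0$ and $\Delta(B)+z=\Delta(B)$. The \emph{height} of $B$ is
\[
h(B):=\sup\{j\ge1:\ xB\equiv0\ (\mathrm{mod}\ 2^j)\text{ for some $x\in\Z^n$ with }(x\bmod 2)\notin Z(B)\},
\]
where the supremum of the empty set is $0$.

\begin{cor}\label{cor:irr}
All periodic mutation invariants agree on two irreducible skew-symmetric matrices if and only if these have the same Smith normal form, the same cardinality $|\Delta|$ and the same height $h$.\hfill$\Box$
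\end{cor}

Since the mutation rule involves the signs of the entries, one might hope to obtain more by recording them too. Call $B$ \emph{connected} if the graph of its nonzero entries is connected.

\begin{thm}\label{thm:signs}
Let $n\ge4$, and let $f$ be a mutation invariant such that $f(B)$ depends only on $B$ modulo $m$ and on the signs, in $\{-,0,+\}$, of the entries of $B$. Then there is an $m$-periodic mutation invariant which equals $f$ on all connected matrices.\hfill$\Box$
\end{thm}

Corollary \ref{cor:irr} and Theorem \ref{thm:signs} are proven in Section \ref{sec:cons}. Section \ref{sec:examples} contains examples. They show that Theorem \ref{thm:signs} fails for $n=3$, and that periodic invariants do not decide mutation equivalence.

Several ingredients come from earlier work. The sets $\Delta_J$ are the vanishing lattices over $\F_2$ studied by Janssen \cite{J1}, Brown and Humphries \cite{BH} and Seven \cite{Sev05,Sev09}. Orbits such as $\Delta_{kJ}$ are studied in \cite{SSVZ,Sev05}. The height is the analogue of an invariant in Janssen's classification over $\Z$ \cite{J2}. Groups such as $G(B)$, and their partial determinants, belong to the theory of net subgroups \cite{BV}. Formula \eqref{eq:hat} below generalizes a computation in \cite{Zh}.\\

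{\bf Notation}. We write $[n]=\{1,\ldots,n\}$. Vectors are rows, $e_i$ is the $i$th standard vector, $\ve_{ij}$ is the $(i,j)$ matrix unit, and $g_{IJ}$ is the submatrix of $g$ with rows in $I$ and columns in $J$. A \emph{geodesic} from $i$ to $j$ is a sequence of distinct indices realizing $\ell_{ij}<\infty$.\hfill$\Box$

\section{Moves and their invariants}\label{sec:moves}

In this section we replace mutations by operations that do not involve signs, and we reduce Theorem \ref{thm:main} to a statement at a single prime.

Let $R$ be $\Z$ or $\Z_p$. A \emph{move} for $B$ is a matrix $\tau=\Id+tb_{ik}\ve_{ik}$ with $i\neq k$ and $t\in R$. Passing from $B$ to $\tau\cdot B$ changes only row and column $i$, by
\begin{equation}\label{eq:move}
b_{ij}\mapsto b_{ij}+tb_{ik}b_{kj},\qquad b_{ji}\mapsto b_{ji}-tb_{jk}b_{ki}\qquad(j\ne i).
\end{equation}
The entry $b_{ik}$ is unchanged, so $\tau^{-1}$ is a move for $\tau\cdot B$. We say that $g$ is \emph{reachable} from $B$ if $g=\tau_s\cdots\tau_1$, where each $\tau_a$ is a move for $(\tau_{a-1}\cdots\tau_1)\cdot B$.

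\subsection{Three lemmas about moves}

\begin{lemma}\label{lem:periodic}
All $m$-periodic invariants agree on $B,B'\in\cB$ if and only if $g\cdot B\equiv P\cdot B'\pmod m$ for some signed permutation matrix $P$ and some $g$ reachable from $B$ over $\Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:move}, moves respect congruence modulo $m$, and signed permutations conjugate moves to moves. Hence the stated condition is an equivalence relation. The mutation $\mu_k$ consists of the moves $\Id-b_{ik}\ve_{ik}$, for the indices $i$ with $b_{ik}<0$, followed by the sign change $\sigma_k:=\Id-2\ve_{kk}$. So the equivalence class is an $m$-periodic invariant.

Conversely, let $f$ be an $m$-periodic invariant. By adding multiples of the matrices $m(d_k\ve_{jk}-d_j\ve_{kj})$ to $B$, we can prescribe the signs of the $b_{jk}$, $j\ne k$, without changing $B$ modulo $m$. If they are all positive, then $M_k=\sigma_k$. If only $b_{ik}$ is negative, then $M_k=\sigma_k(\Id-b_{ik}\ve_{ik})$. Therefore $f$ is invariant under sign changes and under the moves with $t=-1$, whose powers give all moves.
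\end{proof}

Now fix $p$ and work over $\Z_p$. Put $\eta_i:=\nu(d_i)$. Replacing each $d_i$ by $p^{\eta_i}$ while keeping $BD^{-1}$ fixed multiplies the columns of every $g\cdot B$ by units. This affects neither admissibility nor reachability. In the study of these two notions we therefore assume $d_i=p^{\eta_i}$.

\begin{lemma}\label{lem:ring}
The following statements hold.
\begin{enumerate}
\item The reverse of a geodesic is a geodesic, and $\ell_{ij}-\ell_{ji}=\eta_j-\eta_i$ when $\ell_{ij}<\infty$. The set $\cO$ is a ring which contains $B$ and is stable under $g\mapsto g^\vee$.
\item For each block $J$, the matrix $\bar B_J$ is alternating and its graph is connected. For adjacent blocks, $\hat B_{IJ}=-\hat B_{JI}^{\,t}\ne0$.
\item The maps $g\mapsto\bar g_J$ and, for adjacent blocks, $g\mapsto\left(\begin{smallmatrix}\bar g_I&\hat g_{IJ}\\0&\bar g_J\end{smallmatrix}\right)$ are ring homomorphisms on $\cO$. If $g\in\cO$ and $C=g\cdot B$, then
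\begin{equation}\label{eq:hat}
\bar C_J=\bar g_J\bar B_J\bar g_J^{\,t},\qquad
\hat C_{IJ}=\bar g_I\hat B_{IJ}\bar g_J^{\,t}+\hat g_{IJ}\bar B_J\bar g_J^{\,t}+\bar g_I\bar B_I\hat g_{JI}^{\,t}.
\end{equation}
\item $G(B)$ is a group.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For nonzero entries we have $\nu(b_{ij})-\nu(b_{ji})=\eta_j-\eta_i$, which gives the first two claims. The rest follows from the triangle inequality $\ell_{ij}\le\ell_{ik}+\ell_{kj}$ and from $(g^\vee)_{ij}=p^{\eta_j-\eta_i}g_{ji}$. Note that adjacency is therefore symmetric.

(2) By (1), $\eta$ is constant on $J$, so $B_{JJ}$ is skew-symmetric. A geodesic between two elements of $J$ stays in $J$ and uses only unit entries. A geodesic between adjacent blocks $I,J$ visits no third block. It thus contains a step from $I$ to $J$, whose entry has valuation exactly $\ell_{IJ}$. The identity $\hat B_{IJ}=-\hat B_{JI}^{\,t}$ follows from (1).

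(3) In $(gg')_{JJ}=\sum_Kg_{JK}g'_{KJ}$, the terms with $K\neq J$ are divisible by $p$. In $(gg')_{IJ}=\sum_Kg_{IK}g'_{KJ}$, the terms with $K\ne I,J$ are divisible by $p^{\ell_{IJ}+1}$. So both maps are homomorphisms. They send $g^\vee$ to matrices with diagonal blocks $\bar g_I^{\,t},\bar g_J^{\,t}$ and off-diagonal block $\hat g_{JI}^{\,t}$. Applying them to $gBg^\vee$ gives \eqref{eq:hat}.

(4) Conjugation by $\diag(p^{\eta_i/2})$ changes no principal minor. It turns an element of $\cO$ into a matrix over $\Z_p[\sqrt p]$ whose $(i,j)$ entry has valuation at least $(\ell_{ij}+\ell_{ji})/2$. For two such matrices, $(gg')_{SS}\equiv g_{SS}g'_{SS}$ modulo $p^{c_S}$. Hence $\det g_{SS}\bmod p^{c_S}$ is multiplicative on $\cO$. Finally, $g\in G(B)$ has determinant $1$, so $g^{-1}\in\cO$ by the Cayley--Hamilton theorem.
\end{proof}

\begin{lemma}\label{lem:adm}
If $g$ is admissible for $B$ and $g'$ is admissible for $g\cdot B$, then $g'g$ is admissible for $B$, and $g^{-1}$ is admissible for $g\cdot B$. Every matrix reachable from $B$ is admissible for $B$. The matrices admissible for $B$ form a compact set.
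\end{lemma}

\begin{proof}
The group $G(B)$, the blocks and their adjacency depend only on the lengths. So the first claim follows from Lemma \ref{lem:ring}.(3) and (4).

For the second claim it suffices to treat a move $\tau$. It lies in $\cO$ and all its principal minors are $1$, which gives (A1). As $\tau\cdot B\in\cO$, the lengths do not decrease under $\tau$. The same applies to the move $\tau^{-1}$, which gives (A2). Let $p=2$. By \eqref{eq:hat}, the forms that Definition \ref{def:delta} attaches to $\tau\cdot B$ are the Gram matrices of the rows of $\bar\tau_J$ and of $\bar\tau_{kJ}$. These rows are the standard vectors, except that one of them may be replaced by its image under some $T_j$, $j\in J$. Transvections along vectors in the same orbit are conjugate. So such a replacement changes neither the group generated by the transvections along the rows indexed by $J$, nor the orbits of the rows. This gives (A3).

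Conditions (A1) and (A2) are closed, since each length is the minimum of the valuations of finitely many polynomials in the entries. Given these, (A3) depends only on $g$ modulo a fixed power of $2$. Hence the admissible matrices form a closed subset of $M_n(\Z_p)$.
\end{proof}

The core of this note is the converse, which is proven in Section \ref{sec:local}.

\begin{thm}\label{thm:local}
Every matrix admissible for $B$ is reachable from $B$ over $\Z_p$.\hfill$\Box$
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
The conditions in (i) are necessary by Lemmas \ref{lem:periodic} and \ref{lem:adm}. Suppose that they hold. By Theorem \ref{thm:local}, each $g_p$ is a product of moves. Replace the parameter $t\in\Z_p$ of each move by an integer congruent to $t$ modulo $p^{\nu_p(m)}$ and to $0$ modulo $m/p^{\nu_p(m)}$. By \eqref{eq:move}, the resulting integer moves have the same effect modulo the first number and no effect modulo the second. Performing them for all $p\mid m$ in turn takes $B$ to a matrix congruent to $P\cdot B'$ modulo $m$. Lemma \ref{lem:periodic} completes the proof of (i).

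The conditions in (ii) are sufficient by (i). For necessity, apply (i) with $m=N!$ for $N=1,2,\ldots$. One matrix $P$ occurs for infinitely many $N$. For each $p$, take a limit point of the corresponding matrices $g_p$. It is admissible by Lemma \ref{lem:adm}.\hfill$\Box$

\section{Connected bases over a finite field}\label{sec:field}

This section treats a single block modulo $p$. The description of $\Delta$ that we obtain for $p=2$ is known \cite{BH,J1,Sev05}. We need a statement about bases, and not only about their graphs, so we give a proof.

Let $V$ be a finite-dimensional $\F_p$-vector space with an alternating form $\omega$. The graph of a basis $v=(v_i)$ joins $v_i$ and $v_k$ when $\omega(v_i,v_k)\ne0$. A move adds a multiple of $v_k$ to a neighbor $v_i$, and bases related by moves are \emph{equivalent}. Put $T_y(x):=x+\omega(x,y)y$. Let $\Gamma(v)$ be the group generated by the $T_{v_i}$, and let $\Delta(v):=\bigcup_i\Gamma(v)v_i$. For $p=2$, let $q$ be the quadratic form with polar form $\omega$ and with $q(v_i)=1$ for all $i$.

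\subsection{Elementary properties}
We use the following five facts.
\begin{itemize}
\item[(F1)] Moves preserve $\Gamma(v)$, $\Delta(v)$ and connectedness. Indeed, a move replaces $v_i$ by its image under a power of $T_{v_k}$, and it preserves any splitting of $v$ into two mutually orthogonal parts.

\item[(F2)] If $\gamma\in\Gamma(v)$, then $\gamma v$ is equivalent to $v$. This is clear for $\gamma=T_{v_k}$, and it passes to products because isometries preserve equivalence. Hence $\Delta(v)$ is the set of vectors occurring in bases equivalent to $v$.

\item[(F3)] If $v_{i_0},\ldots,v_{i_r}$ is an induced path, then $v_{i_0}$ can be replaced by $v_{i_0}+\cdots+v_{i_r}$, using moves that change no other vector. One adds the terms in order.

\item[(F4)] The moves between two neighbors generate $\SL_2(\F_p)$. They therefore include $(v_i,v_k)\mapsto(v_k,-v_i)$ and $(v_i,v_k)\mapsto(uv_i,u^{-1}v_k)$. So if $v$ is connected, every monomial change of basis of determinant $1$ is a product of moves.

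\item[(F5)] If $v$ is connected and $f\ne0$ is a linear form, then $\{y\in\Delta(v):f(y)\ne0\}$ spans $V$. Indeed, if $f(v_{i_0})=0$, take a shortest path from $v_{i_0}$ to a basis vector $v_{i_r}$ with $f(v_{i_r})\ne0$. By (F3), both $v_{i_0}+\cdots+v_{i_r}$ and $v_{i_1}+\cdots+v_{i_r}$ lie in this set.
\end{itemize}

For $p=2$, we say that a connected basis $v$ with at least two elements has \emph{type A} if there is a linear map $\partial$ from $V$ onto the even-weight subspace of some $\F_2^N$, $N\ge3$, such that $\omega(x,y)$ is the dot product of $\partial x$ and $\partial y$, and each $\partial v_i$ has weight $2$. We view vectors of weight $2$ as edges on $[N]$. Moves preserve type A. Otherwise $v$ has \emph{type E}. The reduction to trees in the next lemma is due to Brown and Humphries \cite{BH}.

\begin{lemma}\label{lem:tree}
A basis of type E is equivalent to a basis whose graph is a tree containing the Dynkin diagram $E_6$.
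\end{lemma}

\begin{proof}
We first show, by induction on the dimension, that a connected basis with a chosen vector $x$ can be turned into a tree by moves not involving $x$. Use such moves to minimize the degree of $x$. If two neighbors of $x$ were joined by a path avoiding $x$, then (F3) applied to a shortest such path would lower this degree. So each component of the graph with $x$ deleted contains exactly one neighbor of $x$. Apply the induction hypothesis to each component, with that neighbor as the chosen vector.

In a tree not containing $E_6$, a vertex of degree at least $3$ has at most one neighbor that is not a leaf. Such a tree is a path $x_1,\ldots,x_s$ with leaves attached at its ends. Put $\partial x_a=\{a+1,a+2\}$. Send the leaves at $x_1$ to $\{1,2\}$ and, if $s>1$, the leaves at $x_s$ to $\{s+2,s+3\}$. This shows that the tree has type A.
\end{proof}

\begin{prop}\label{prop:field}
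Let $\dim V\ge2$, and let $v,v'$ be connected bases whose transition matrix has determinant $1$.
\begin{enumerate}
\item If $p$ is odd, then $v$ and $v'$ are equivalent, and $\Delta(v)=V\setminus\rad\omega$.
\item If $p=2$, then $v$ and $v'$ are equivalent if and only if $\Delta(v)=\Delta(v')$. Moreover,
\[
\Delta(v)=\begin{cases}\{x:\partial x\text{ has weight }2\}&\text{in type A},\\
\{x\notin\rad\omega:\ q(x)=1\}&\text{in type E}.\end{cases}
\]
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:field}}
We use three classical results; see \cite[Chapters 7, 8 and 11]{Tay} for the first two and \cite[Chapter VI, \S4, Exercise 2]{Bou} for the third.
\begin{itemize}
\item[-] Witt's theorem: in a nondegenerate symplectic or quadratic space, an isometry between subspaces extends to the whole space.
\item[-] The isometry group of a nondegenerate symplectic space over $\F_p$ is generated by the $T_y$. That of a nondegenerate quadratic space over $\F_2$ of dimension at least $6$ is generated by the $T_y$ with $q(y)=1$. If instead the polar form has a one-dimensional radical on which $q\neq0$, the isometry group is the symplectic group of the quotient by the radical, and is again generated by such $T_y$.
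\item[-] The Weyl group of $E_6$ acts on the root lattice modulo $2$ as its full orthogonal group.
\end{itemize}

Call two bases \emph{weakly equivalent} if they are related by moves and arbitrary monomial matrices. Monomial matrices conjugate moves to moves. So by (F4), weakly equivalent connected bases with transition determinant $1$ are equivalent. Also, $\Delta(v)$ is the set of vectors occurring in bases weakly equivalent to $v$.

Let $\Delta^+$ be the set that the proposition claims to be $\Delta(v)$. It contains $v$ and is stable under $\Gamma(v)$. We define a subspace $Z\subset\rad\omega$, with $\Delta^++Z=\Delta^+$, and a notion of \emph{core}.
\begin{itemize}
\item[-] For $p$ odd, $Z:=\rad\omega$. A core is a pair with $\omega(s_1,s_2)=1$.
\item[-] In type A, $Z:=\ker\partial$. A core is a family $s_2,\ldots,s_N$ with $\partial s_a=\{1,a\}$.
\item[-] In type E, $Z:=\{z\in\rad\omega:q(z)=0\}$. A core is a family $s_1,\ldots,s_6$ in $\Delta^+$ whose graph is the path $s_1,\ldots,s_5$ with $s_6$ joined to $s_3$.
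\end{itemize}
Call a connected basis in $\Delta^+$ \emph{good} if it is weakly equivalent to a basis containing a core. For $p$ odd, every connected basis is good. In type E, the basis $v$ is good by Lemma \ref{lem:tree}. In type A, every connected basis in $\Delta^+$ is good. Indeed, its edges contain a spanning tree of $[N]$, and the moves $\{a,b\}\mapsto\{a,b\}+\{a,c\}$ turn this tree into the star centered at $1$. We prove in three steps that all good bases are weakly equivalent.

\smallskip
\emph{Step 1: connected bases in $\Delta^+$ that contain a given core $S$ form one weak class $[S]$.} Let $W$ be the span of $S$. Put $U:=Z$ in type A and $U:=W^\perp$ otherwise. Then $V=W\oplus U$ is an orthogonal sum and $Z\subset U$. Call $x=w+u\in\Delta^+$ \emph{attached} if $w\ne0$. An attached vector is a neighbor of some element of $S$.

The group $\Gamma(S)$ fixes $U$ pointwise. It acts on $W$ as $\SL_2(\F_p)$, as the symmetric group of $[N]$, or as the orthogonal group, respectively. So for each $u\in U$ it is transitive on the nonempty set of attached vectors with $U$-component $u$.

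In type A all vectors of $\Delta^+$ are attached. In the other cases we make all basis vectors attached, by applying (F3) along shortest paths to attached vectors. Let $x_j=w_j+u_j$ be the basis vectors outside $S$. Moves let $\Gamma(S)$ act on each $x_j$ separately, so the weak class depends only on the basis $(u_j)$ of $U$.

For $i\ne j$, we can choose $w_i,w_j$ linearly independent and with $\omega(x_i,x_j)\ne0$:
\begin{itemize}
\item[-] For $p$ odd, choose $\omega(w_i,w_j)\notin\{0,-\omega(u_i,u_j)\}$.
\item[-] In type A, choose two edges with one common vertex.
\item[-] In type E, all eight values of $(q(w_i),q(w_j),\omega(w_i,w_j))$ occur for pairs of distinct vectors among $s_1$, $s_2$, $s_3$, $s_4$, $s_1+s_3$, $s_1+s_4$, $s_1+s_5$.
\end{itemize}
Then $x_i\mapsto x_i+cx_j$ is a move which keeps $x_i$ attached and replaces $u_i$ by $u_i+cu_j$. Together with monomial matrices, these operations generate $\GL(U)$. This proves Step 1.

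\smallskip
\emph{Step 2: a basis in $[S]$ has $\Delta=\Delta^+$.} Let $x=w+u\in\Delta^+$. If $w\ne0$ and $u\ne0$, then $x$ belongs to a basis in $[S]$ by Step 1. If $u=0$, then $x\in\Gamma(S)s_2$. If $w=0$, then $x\in U\setminus\rad\omega$, so there is an attached $y$ with $\omega(x,y)\ne0$. Both $y$ and $T_y(x)$ are attached and hence lie in $\Delta$. Thus $T_y\in\Gamma$ and $x\in\Delta$. In particular $\Gamma$ contains $T_y$ for all $y\in\Delta^+$.

\smallskip
\emph{Step 3: $[S]$ does not depend on $S$.} If $s\in S$ and $0\ne z\in Z$, then some basis in $[S]$ contains both $S$ and $s+z$. It also contains the core obtained by replacing $s$ by $s+z$. Hence $[S]$ depends only on $S$ modulo $Z$, which settles type A. In the other two cases, let $S'$ be a second core and apply the first two classical results to $V/Z$. They give a product $\gamma$ of transvections $T_y$, $y\in\Delta^+$, with $\gamma S\equiv S'$ modulo $Z$. By Step 2 and (F2), $[S]=[\gamma S]=[S']$.

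\smallskip
This proves (1) and the formula in (2). Equivalent bases have the same $\Delta$ by (F1). Conversely, suppose that $p=2$ and $\Delta(v)=\Delta(v')$. If one of the two bases has type A, both are good for its map $\partial$. Otherwise both have type E, and they define the same $q$ since $v'\subset\Delta(v)$. In either case they are equivalent.\hfill$\Box$

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We identify an invertible matrix $g$ with the basis $v_1,\ldots,v_n$ of $\Z_p^n$ formed by its rows. For the form $\omega(x,y)=xBD^{-1}y^t$, the entries of $g\cdot B$ are $d_j\,\omega(v_i,v_j)$. A move adds $av_k$ to $v_i$, where $a$ is any multiple of the current $(i,k)$ entry. All matrices that we meet have the same lengths. By Lemma \ref{lem:ring}.(3), the sets
\[
\cJ:=\{g\in\cO:\text{ all }\bar g_J\text{ vanish}\},\qquad
\cN:=\{g\in\cJ:\text{ all }\hat g_{IJ}\text{ vanish}\}
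\]
are ideals of $\cO$.

Let $g$ be admissible for $B$. Lemma \ref{lem:adm} allows two reductions. If $g'$ is reachable from $B$, we may replace $(B,g)$ by $(g'\cdot B,\,gg'^{-1})$. If $g'$ is reachable from $g\cdot B$, we may replace $g$ by $g'g$. We use them to bring $g$ into $\Id+\cJ$, then into $\Id+\cN$, then to a diagonal matrix, and finally to the identity.

\subsection{Inside a block}\label{ssec:block}
Let $J$ be a block, and give $V_J:=\F_p^J$ the form $\bar B_J$. The standard basis of $V_J$ is connected by Lemma \ref{lem:ring}.(2). The rows of $\bar g_J$ form a connected basis as well, by (A2) and \eqref{eq:hat}. Since $c_J\ge1$, we have $\det\bar g_J=1$. For $|J|=1$ this says $\bar g_J=1$. For $|J|\ge2$, Proposition \ref{prop:field}, together with (A3) if $p=2$, shows that the two bases are equivalent.

The moves over $\F_p$ lift to moves over $\Z_p$ along unit entries inside $J$, and these do not affect $\bar g_I$ for $I\ne J$. We may therefore assume that $g\in\Id+\cJ$. For every $p$, we write $\Delta_J$ for the set $\Delta$ of the standard basis of $V_J$.

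\subsection{Adjacent blocks}\label{ssec:adjacent}
Fix adjacent blocks $I,J$. The \emph{position} of a matrix $g'\in\Id+\cJ$ is the pair $(X,Y):=(\hat g'_{IJ},\hat g'_{JI})$. Positions add under multiplication. By \eqref{eq:hat}, the matrix $g'\cdot B$ has the same forms $\bar B_I,\bar B_J$ as $B$, while $\hat B_{IJ}$ is replaced by
\[
F(X,Y):=\hat B_{IJ}+X\bar B_J+\bar B_IY^t .
\]
By Lemma \ref{lem:ring}.(2) and (A2), $F$ is nonzero both at $(0,0)$ and at the position of $g$.

\begin{lemma}\label{lem:basic}
Let $g'\in\Id+\cJ$ be reachable, with position $(X,Y)$. Let $y\in\Delta_J$ satisfy $F(X,Y)y^t\ne0$. Then further moves can add any multiple of $y$ to any row of $X$. The result lies in $\Id+\cJ$, and neither $Y$ nor the position at any other pair of blocks is changed. The same holds with $I$ and $J$ exchanged.
\end{lemma}

\begin{proof}
Let $i\in I$ and $F=F(X,Y)$. By (F2), moves inside $J$ turn some $v_j$, $j\in J$, into a lift $\tilde y$ of $y$. Take a shortest path in the graph of $\bar B_I$ from $i$ to the support of the column $Fy^t$. By (F3), moves inside $I$ that change only $v_i$ turn it into a lift of some $u\in V_I$ with $uFy^t\ne0$.

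By \eqref{eq:hat}, the $(i,j)$ entry now has valuation $\ell_{IJ}$. So we may add $cp^{\ell_{IJ}}\tilde y$ to $v_i$, for any $c\in\Z_p$. This last move lies in $\Id+\cJ$, so it does not change the forms on $V_I$ and $V_J$. Hence the preparatory moves, which were made along unit entries, can be undone in reverse order. The net effect is to add $cp^{\ell_{IJ}}\tilde y$ to the original $v_i$.
\end{proof}

We claim that these operations lead from $(0,0)$ to the position of $g$. They are reversible, since $y\bar B_Jy^t=0$. Row $a$ of $F$ depends on $X$ only through row $a$ of $X$. So Lemma \ref{lem:basic} and (F5) imply:
\begin{equation}\label{eq:anchor}\tag{$*$}
\text{if row $a$ of $F$ is nonzero, all other rows of $X$ can be changed at will.}
\end{equation}

\emph{Case $|I|,|J|\ge2$.} Fix $Y$, and let $X,X'$ be such that row $a$ of $F(X,Y)$ and row $a'$ of $F(X',Y)$ are nonzero. We show that $(X,Y)$ and $(X',Y)$ can be joined. If $a=a'$, first use \eqref{eq:anchor} to make another row of $F(X,Y)$ nonzero, which is possible because $\bar B_J\ne0$. So we may assume $a\ne a'$. Using \eqref{eq:anchor} for $a$, we make row $a'$ of $X$ agree with that of $X'$. Using \eqref{eq:anchor} for $a'$, we then do the same for all other rows. The analogous statement holds with $X$ fixed and $Y$ varying.

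Now let $(X,Y)$ be the position of $g$. The product $X''\bar B_J$ takes more than two values as $X''$ varies. So there is $X''$ with $F(X'',0)\neq0$ and $F(X'',Y)\ne0$. We pass from $(0,0)$ to $(X'',0)$, then to $(X'',Y)$, then to $(X,Y)$.

\smallskip
\emph{Case $I=\{k\}$.} Here $\bar B_I=0$, so $F$ does not depend on $Y$. By Lemma \ref{lem:basic} with $I$ and $J$ exchanged, $Y$ can be changed at will. If $|J|=1$, the same is true of $X$. Let $|J|\ge2$. Then $X$ is a vector $x\in V_J$, and $F$ is a linear form $f_x$ on $V_J$. We can replace $x$ by $x+cy$ whenever $y\in\Delta_J$ and $f_x(y)\ne0$. Put $x_1:=\hat g_{kJ}$.

For $p=2$, these operations include the action of each $T_j$, $j\in J$, on $e_k+x$. By (A3) we have $e_k+x_1\in\Delta_{kJ}(B)$, so $x_1$ is reached from $0$.

For $p$ odd, $\Delta_J$ is the complement of the radical, which has codimension at least $2$. Since $2/p+2/p^2<1$, there exists $z\in V_J$ such that
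\[
f_0(z)\ne0,\qquad f_{x_1}(z-x_1)\ne0,\qquad z\in\Delta_J,\qquad z-x_1\in\Delta_J.
\]
Both $0$ and $x_1$ are joined to $z$. The case $|J|=1$ is symmetric, so the claim is proven.

\smallskip
Treating the pairs of adjacent blocks one at a time, we find a reachable $g'$ with $g-g'\in\cN$. We may therefore assume that $g\in\Id+\cN$.

\subsection{Elementary matrices}\label{ssec:elem}

\begin{lemma}\label{lem:elem}
If $i\neq j$ and $a\ve_{ij}\in\cN$, then $\Id+a\ve_{ij}$ is reachable from every matrix with the given lengths.
\end{lemma}

\begin{proof}
We may assume $a\ne0$, so that $\ell_{ij}\le\nu(a)<\infty$. First note that a geodesic $i_0,\ldots,i_r$ with $r\ge2$ can be \emph{shortened}. One of $b_{i_0i_2}$ and $b_{i_0i_2}+b_{i_0i_1}b_{i_1i_2}$ has valuation exactly $\ell_{i_0i_2}$. So after adding $tb_{i_0i_1}v_{i_1}$ to $v_{i_0}$, with $t=0$ or $t=1$, the sequence $i_0,i_2,\ldots,i_r$ is a geodesic.

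We claim that $av_j$ can be added to $v_i$ whenever there is a geodesic $i=i_0,\ldots,i_r=j$ such that
\begin{equation}\label{eq:harmless}
\nu(a)+\ell_{jk}>\ell_{ik}\qquad\text{for }k=i_1,\ldots,i_{r-1}.
\end{equation}
For $r=1$ this is a move. For $r\ge2$, put $k=i_1$. Shorten the geodesic, and then add $av_j$ to $v_i$ by induction on $r$. The $(i,k)$ entry has changed by $ab_{jk}$, so by \eqref{eq:harmless} its valuation is still $\ell_{ik}$. Subtracting from $v_i$ the multiple of $v_k$ that was added in the shortening is therefore a move. This proves the claim.

If $\nu(a)>\ell_{ij}$, then \eqref{eq:harmless} holds for every geodesic, by the triangle inequality. It also holds if no interior index $k$ lies in the block $J$ of $j$, because then
\[
\nu(a)+\ell_{jk}\ge\ell_{ik}+\ell_{kj}+\ell_{jk}>\ell_{ik}.
\]

It remains to consider $\nu(a)=\ell_{ij}$. Since $a\ve_{ij}\in\cN$, the blocks of $i$ and $j$ are distinct and not adjacent. So $\ell_{ij}=\ell_{ik}+\ell_{kj}$ for some $k$ in a third block. As $\ell_{ki}+\ell_{ik}>0$, no geodesic from $k$ to $j$ passes through $i$. Shorten one repeatedly until $\nu(b_{kj})=\ell_{kj}$. These moves change only $v_k$ and do not involve $v_i$. As $\ell_{jk}+\ell_{kj}>0$, a geodesic from $i$ to $k$ for the new matrix avoids $J$. Appending $j$ to it gives a geodesic with no interior index in $J$, so we can add $av_j$ to $v_i$. Finally we undo the moves on $v_k$, which are unaffected by the change in $v_i$.
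\end{proof}

The diagonal entries of any $g\in\Id+\cN$ are units, and $\Id-(g_{ij}/g_{jj})\ve_{ij}\in\Id+\cN$ for $i\neq j$. By Lemma \ref{lem:elem} and Gauss--Jordan elimination, we may assume that $g=\diag(u_1,\ldots,u_n)$.

\subsection{Diagonal matrices}
Give the edge $\{i,j\}$ of the complete graph on $[n]$ the weight $\nu(b_{ij}b_{ji})$, possibly infinite. Choose a spanning tree by adding edges greedily in order of increasing weight. Removing an edge $\{i,j\}$ of the tree splits $[n]$ into a set $S\ni i$ and its complement, and $\{i,j\}$ has the least weight among the edges leaving $S$. Every geodesic from $S$ to its complement uses such an edge, and its reverse is also a geodesic. Hence $c_S\ge\nu(b_{ij}b_{ji})$.

By (A1), the unit $u:=\prod_{s\in S}u_s$ can be written as $1+\alpha\beta$ with $\alpha\in b_{ij}\Z_p$ and $\beta\in b_{ji}\Z_p$. We have
\[
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}=
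\begin{pmatrix}1&-\alpha u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\beta/u&1\end{pmatrix}
\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\beta&1\end{pmatrix}.
\]
Acting on $(v_i,v_j)$, the four factors preserve $b_{ij}$ and $b_{ji}$, so they are moves. Thus we can rescale $(v_i,v_j)$ to $(uv_i,u^{-1}v_j)$. This changes no weight, so we can do it for each edge of the tree in turn.

The resulting diagonal matrix has the same product of entries as $g$ over each of the sets $S$, and both matrices have determinant $1$. These products determine a diagonal matrix, as one sees by removing leaves of the tree one by one. Hence $g$ is reachable.\hfill$\Box$

\section{Irreducible matrices and signs}\label{sec:cons}

\subsection{Proof of Corollary \ref{cor:irr}}
For irreducible $B$ and every $p$, all lengths vanish, there is one block, and $G(B)=\SL_n(\Z_p)$. If all periodic invariants agree, then Theorem \ref{thm:main}.(ii) gives a congruence over every $\Z_p$, and for $p=2$ it matches the sets $\Delta$. So the Smith normal form, $|\Delta|$ and $h$ agree.

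Conversely, suppose that these data agree for $B$ and $B'$. Skew-symmetric integer matrices with the same Smith normal form are congruent over $\Z$. After a sign change of $B'$, we thus have $B'=XBX^t$ with $X\in\SL_n(\Z)$. We take $g_p=X$ for odd $p$. Let $L=\Z_2^n$ carry the form $\omega$ with matrix $B$. Consider the subsets $\Delta:=\Delta(B)$ and $\Delta':=\Delta(B')X$ of $L/2L$. It suffices to find an isometry $\phi$ of $L$, of determinant $1$, that carries $\Delta'$ to $\Delta$. We can then take $g_2=X\phi$.

Let $K$ be the radical of $L/2L$, of codimension $2r$. We use Proposition \ref{prop:field}.(2). In type A we may assume $N\ne4$, since for $N=4$ we can compose $\partial$ with $(y_1,\ldots,y_4)\mapsto(y_1+y_4,y_2+y_4,y_3+y_4)$. Then $Z(B)$ is the kernel of a linear form $\zeta$ on $K$. It is given by $\zeta=q|_K$ in type E, and by $\partial|_K=\zeta\one$ in type A, where $\one=(1,\ldots,1)$. We have $h=0$ exactly when $\zeta=0$. In type A, $N=2r+1$ if $h=0$ and $N=2r+2$ if $h>0$. The quotient $|\Delta|/|Z(B)|$ takes the following values:
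\[
\begin{array}{c|cc}
&h=0&h>0\\\hline
\text{type A}&r(2r+1)&(r+1)(2r+1)\\
\text{type E}&2^{r-1}(2^r\pm1)&2^{2r}-1
\end{array}
\]
The sign records the Arf invariant. Type E requires $r\ge3$, and then the values in each column are distinct. So $\Delta$ and $\Delta'$ have the same type, and the same Arf invariant in type E with $h=0$. We denote the data of $\Delta'$ by $\partial',q',\zeta'$.

Write $L$ as an orthogonal sum of lattices $L_a$, $0\le a\le\infty$, where $\omega$ is $2^a$ times a unimodular form on $L_a$ and $L_\infty$ is the radical. For finite $a$, every symplectic automorphism of $L_a/2L_a$ lifts to $\Sp(L_a)$, because transvections lift. Every automorphism of $L_\infty/2L_\infty$ lifts to $\SL(L_\infty)$.

In type A, both $\partial$ and $\partial'$ identify $L_0/2L_0$ isometrically with the quotient of the even-weight subspace by its radical. After applying an element of $\Sp(L_0)$, we therefore have $\partial'=\partial+\lambda\one$ for a linear form $\lambda$, which is zero if $h=0$. In type E, we have $q'=q+\lambda$ for a linear form $\lambda$. If $h=0$, Arf's classification lets us arrange $\lambda=0$ by an element of $\Sp(L_0)$. This settles the case $h=0$.

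Let $h>0$. Then $h$ is the largest $a$ such that $\zeta$ is nonzero on $L_a$, and likewise for $\zeta'$. After applying an isometry of $L_h$ of determinant $1$, we may assume $\zeta=\zeta'$ on $L_h$. Now $\lambda$ vanishes on $L_a$ for all $a\ge h$. Lift it to a $\Z_2$-linear form $\tilde\lambda$ with the same property, and choose $y\in L_h$ with $\zeta(y)=1$.

If $h=\infty$, put $\phi(x):=x+\tilde\lambda(x)y$. Otherwise, let $z\in\bigoplus_{a<h}L_a$ satisfy $\omega(\,\cdot\,,z)=2^h\tilde\lambda$. Note that $z\in2L$ and $\omega(y,z)=0$. Put
\[
\phi(x):=x+2^{-h}\big(\omega(x,z)y+\omega(x,y)z\big).
\]
In both cases $\phi$ is a unipotent isometry of $L$ which reduces to $x\mapsto x+\lambda(x)y$ modulo $2$. Hence $q\circ\phi=q'$ in type E and $\partial\circ\phi=\partial'$ in type A. So $\phi$ carries $\Delta'$ to $\Delta$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:signs}}
We use the entrywise rule for mutation. It negates row and column $k$, it adds $|b_{ik}|b_{kj}$ to $b_{ij}$ when $b_{ik}b_{kj}>0$, and it leaves the other entries unchanged. To \emph{enlarge} $B$ at $k$ is to make the nonzero entries of row and column $k$ very large, keeping their signs and residues. This does not change $f$. After enlarging at $k$, the mutation $\mu_k$ turns no nonzero entry into zero.

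A matrix with no zero entry off the diagonal defines a tournament $T$, with $i\to j$ when $b_{ij}>0$. Fix a residue class in $\cB$ modulo $m$. Every tournament occurs in it, and we let $f_T$ be the corresponding value of $f$. Call $k$ a \emph{witness} for the edge $ij$ if $i\to k\to j$ or $j\to k\to i$.

Reversing an edge with a witness does not change $f_T$. Indeed, choose representatives of the two tournaments that differ only in the entries $(i,j)$ and $(j,i)$, and enlarge them equally at the witness $k$. Their mutations at $k$ have the same signs and the same residues.

Now suppose that $ij$ has no witness, and choose two further vertices $k,l$. Some vertex of the triangle $jkl$ is a witness for the opposite edge. If only $j$ is, we first reverse $kl$, which makes the triangle cyclic. So, after possibly exchanging $k$ and $l$, we may assume that $l$ is a witness for $jk$. Reverse $jk$. Now $k$ is a witness for $ij$, so we may reverse $ij$. Then restore $jk$ and, if necessary, $kl$. Thus any single edge can be reversed, and $f_T$ is independent of $T$. This defines a function $f^\circ$ on $\cB$ which depends only on residues modulo $m$.

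Given $B$ and $k$, choose $\tilde B\equiv B\pmod m$ with no zero entry off the diagonal, with the same signs at the nonzero entries of $B$, and enlarged at $k$. Then $\mu_k(\tilde B)\equiv\mu_k(B)\pmod m$, and so
\[
f^\circ(\mu_k(B))=f(\mu_k(\tilde B))=f(\tilde B)=f^\circ(B).
\]
Invariance under permutations is clear. Hence $f^\circ$ is an $m$-periodic mutation invariant.

Finally, we show that $f(B)=f^\circ(B)$ for connected $B$, by induction on the number of zero entries off the diagonal. If there is such an entry, then there are distinct $i,k,j$ with $b_{ik}b_{kj}\ne0$ and $b_{ij}=0$. If $b_{ik}b_{kj}<0$, enlarge and mutate at $i$. This creates no zero, negates $b_{ik}$, and preserves $b_{kj}$ and $b_{ij}$. So we may assume $b_{ik}b_{kj}>0$. Enlarging and mutating at $k$ now lowers the number of zeros, and none of these operations changes $f$ or $f^\circ$.\hfill$\Box$

\section{Examples and comments}\label{sec:examples}

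Throughout this section $D=\Id$. We specify a matrix by its nonzero entries above the diagonal.

\subsection{Comparison to the $\delta$-invariant}
Let $q_B$ be the quadratic form on $\F_2^n$ with polar form $B\bmod2$ and value $1$ on each $e_i$. An admissible matrix $g$ at $p=2$ is block diagonal modulo $2$. By (A3) its rows lie in the sets $\Delta_J(B)$, on which $q_B=1$. So $g$ gives an isomorphism between $q_{g\cdot B}$ and $q_B$. The isomorphism class of $q_B$ determines $\delta(B)$ by \cite[Corollary 1.3]{SU}. In this way Theorem \ref{thm:main} recovers the main theorem of \cite{Cas}.

\subsection{No single modulus suffices}
Let $n=7$ and $k\ge1$. Let $C$ have entries
\[
c_{12}=c_{23}=c_{34}=c_{45}=c_{46}=c_{47}=1,
\]
and put
\[
B:=C+2^k(\ve_{67}-\ve_{76}),\qquad B':=C+2^k(\ve_{16}-\ve_{61}).
\]
The kernel of $C$ is spanned by $w=e_1+e_3+e_5$, $z_1=e_6-e_5$ and $z_2=e_7-e_5$. It is complementary to the unimodular sublattice spanned by $e_1,\ldots,e_4$. Splitting off this sublattice shows that both $B$ and $B'$ have Smith normal form $(1,1,1,1,2^k,2^k,0)$. So they are congruent over $\Z$. They also agree modulo $2^k$, and all their columns have greatest common divisor $1$. None of the invariants of \cite{Cas,HM,Sev13,SU,Zh} separates them.

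Both matrices are irreducible of type A with $N=6$, and $Z$ is spanned by $z_1,z_2$. We have $wB=0$, so $h(B)=\infty$. On the other hand, $wB'\equiv0\pmod{2^k}$, while $xB'z_1^t=2^kx_1$ for all $x$. Hence $h(B')=k$. Since $\min(h,k+1)$ depends only on residues modulo $2^{k+1}$, no matrix congruent to $B$ modulo $2^{k+1}$ is mutation equivalent to a matrix congruent to $B'$ modulo $2^{k+1}$.

\subsection{An example at an odd prime}
Let $n=4$, $b_{13}=b_{24}=3$, and $(b_{12},b_{34})=(1,28)$ or $(4,7)$. Both matrices have Smith normal form $(1,1,19,19)$. They agree modulo $3$, and modulo $2$ both graphs are paths. At $p=3$ the blocks are $\{1,2\}$ and $\{3,4\}$, and $c_{\{1,2\}}=2$. Every element of $G(B)$ therefore preserves $b_{12}$ and $b_{34}$ modulo $9$. The unordered pair $\{\pm b_{12},\pm b_{34}\}$ modulo $9$ separates the two matrices.

\subsection{The orbits $\Delta_{kJ}$ are needed}
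Let $n=5$, $a\geq1$ and $b_{12}=b_{23}=b_{34}=1$. Add either the entry $b_{45}=2^a$ or the entry $b_{35}=2^a$. The two matrices are related by a change of basis $e_5\mapsto e_5+2^ax$, with $x$ in the integer span of $e_1,\ldots,e_4$. It satisfies all of Definition \ref{def:adm}, at every prime, except the condition on $\Delta_{5J}$ for $J=\{1,2,3,4\}$. That condition preserves the number of $y\in\Delta_J$ with $\omega(e_5,y)=1$. This number is $4$ for the first matrix and $6$ for the second.

\subsection{Comparison to the Markov constant}
For $n=3$, let $x,y,z$ be the absolute values of the entries. The Markov constant is $x^2+y^2+z^2-xyz$ for a cyclic quiver and $x^2+y^2+z^2+xyz$ for an acyclic one. It is a mutation invariant \cite{BBH}, and its residue modulo $3$ depends only on the signs and the residues of the entries. The matrices with $b_{12}=b_{23}=b_{31}$ equal to $1$ and to $-2$ agree modulo $3$, but have Markov constants $2$ and $4$. So the hypothesis $n\ge4$ in Theorem \ref{thm:signs} is necessary.

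The same constant shows the limits of periodic invariants. The matrices with $b_{12}=b_{23}=1$ and $b_{13}=z\ge0$ are irreducible, with Smith normal form $(1,1,0)$, $|\Delta|=6$ and $h=0$. By Corollary \ref{cor:irr}, all periodic invariants agree on them. Their Markov constants $z^2+z+2$ are distinct, so they lie in infinitely many mutation classes. The problem of deciding mutation equivalence \cite[Problem 2.8.2]{FWZ} is not solved here. Theorem \ref{thm:main} identifies exactly the part of it that residues can detect.

\end{document}
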